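\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,mathrsfs,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pn}{\mathscr{P}_n(K)}
\newcommand{\capa}{\operatorname{cap}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The decay rate in the Erd\H{o}s minimal area problem]
{An elementary proof of the decay rate in the Erd\H{o}s minimal area problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Ramachandran showed that if a compact set $K$ has logarithmic
capacity $t>1$, then the least lemniscate area of a monic polynomial of degree
$n$ with zeros in $K$ is $t^{-2n+o(n)}$, and that Fekete polynomials attain
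this rate. We give a short proof of their theorem from the definition of the
transfinite diameter. The upper bound comes from partial fractions, and the
lower bound from averaging and the triangle inequality.
\end{abstract}
\maketitle

\section{Introduction}

For a polynomial $p$, write $\Lambda_p=\{z\in\C:|p(z)|<1\}$ for its unit
lemniscate. Given a nonempty compact set $K\subset\C$, let $\Pn$ consist of
the products $\prod_{j=1}^n(z-z_j)$ with $z_1,\dots,z_n\in K$, repetitions
allowed. With $m$ standing for planar area, put
\[
A_n(K):=\inf_{p\in\Pn}m(\Lambda_p),\qquad \vartheta(K):=\inf_n A_n(K).
\]
The open disc with centre $a$ and radius $r$ is written $B(a,r)$.

Erd\H{o}s, Herzog, and Piranian \cite[Problem 4]{EHP} asked how $\vartheta(K)$
depends on the transfinite diameter of $K$, which is defined as follows. For
$n\ge2$, let
\[
\delta_n:=\max_{w_1,\dots,w_n\in K}
\Big(\prod_{i\ne j}|w_i-w_j|\Big)^{\frac1{n(n-1)}},
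\]
the product being over ordered pairs. A maximizing tuple is a \emph{Fekete
$n$-tuple}, and the monic polynomial with these zeros is a \emph{Fekete
polynomial}. The numbers $\delta_n$ converge \cite{Fekete}, and their limit is
the transfinite diameter. The Fekete--Szeg\H{o} theorem
\cite[Theorem 5.5.2]{Ransford} identifies it with the logarithmic capacity:
\begin{equation}\label{cap}
\capa(K)=\lim_{n\to\infty}\delta_n .
\end{equation}
The reader may take \eqref{cap} as the definition of $\capa(K)$. The proof of
the main theorem assumes nothing else about capacity.

It is known from \cite[Theorem 6]{EHP} that $\vartheta(K)>0$ when
$\capa(K)<1$. For $\capa(K)=1$, Krishnapur, Lundberg, and Ramachandran
\cite[Theorem 6]{KLR} obtained $\vartheta(K)=0$ under a smoothness
assumption, which is removed in a recent preprint of Tzachristas \cite{Tz}.
For every compact $K$ with $\capa(K)>1$, Ghosh and Ramachandran
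\cite[Theorems 3.1 and 3.3]{GR} proved that
\begin{equation}\label{law}
\lim_{n\to\infty}\frac{\log A_n(K)}{n}=-2\log\capa(K),
\end{equation}
and that the lemniscate areas of Fekete polynomials decay at the same rate.
The consequence $\vartheta(K)=0$ is reproved by potential theory in
\cite[Proposition 7.1]{Tz}, but with no rate. The argument in \cite{GR} is the
only earlier proof of \eqref{law} that we know of. In this note we simplify
both halves of it.

For the upper bound, Ghosh and Ramachandran observe that a Fekete polynomial
has a large derivative at each of its zeros. They then bound the diameter of
each component of the lemniscate, using Pommerenke's derivative inequality for
continua \cite{Pom} and the fact that a continuum has capacity at least a
quarter of its diameter. We keep their first observation, and replace
everything after it by the partial fraction expansion of the reciprocal of the
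polynomial. That expansion is Lagrange's classical interpolation formula for
the constant $1$.

The larger saving is in the lower bound. In \cite{GR}, the zeros of area
minimizers are first shown to approach the equilibrium measure, by way of the
upper bound, Pommerenke's inequality and the area formula. Frostman's theorem
and the principle of descent then produce a disc in the lemniscate near a
regular point of $K$. We use none of these steps. We find the disc directly,
for all $p\in\Pn$ at once, by taking a geometric mean over the zeros.

Two ideas in this second argument have appeared before. Averaging over
subtuples is Fekete's device for showing that $\delta_n$ is nonincreasing.
Multiplying over all the zeros, to find one that is the centre of a disc in
$\Lambda_p$, was used for the closed unit disc by Price, Sothanaphan, and Bloom
in the public discussion of Erd\H{o}s Problem 1039. Geng and Qiu
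\cite[Sections 1 and 2]{GQ} give an account of that argument, which also
involves a regularized product of distances. The estimates there are sharp but
specific to discs.

Section \ref{secmain} contains the whole proof of \eqref{law}. In Section
\ref{seczeros} we recover, as a by-product, the equidistribution statement on
which the original proof rested.

\section{Main theorem}\label{secmain}

From now on, $K\subset\C$ is an arbitrary compact set with $t:=\capa(K)>1$,
and for each $n\ge2$, $f_n$ is any Fekete polynomial of degree $n$ for $K$.

\begin{thm}[cf.\ {\cite[Theorem 3.1]{GR}}]\label{upper}
For every $n\ge2$,
\[
A_n(K)\le m(\Lambda_{f_n})\le \pi n^3\,t^{2-2n}.
\]
Hence $\limsup_{n\to\infty}\frac1n\log A_n(K)\le-2\log t$ and
$\vartheta(K)=0$.
\end{thm}

As in \cite{GR}, we need the following textbook inequality
\cite[Theorem 5.5.4]{Ransford}. To keep the note self-contained, we recall its
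classical derivation from \eqref{cap} after proving the theorem.

\begin{Lemma}\label{cheb}
If $q$ is a monic polynomial of degree $d\ge1$, then $\max_K|q|\ge t^d$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{upper}]
Since $t>0$, the set $K$ is infinite, so the zeros $z_1,\dots,z_n$ of $f_n$
are distinct. Put $q_j(z)=\prod_{i\ne j}(z-z_i)$. Moving $z_j$ within $K$
cannot increase the product of the mutual distances, so Lemma \ref{cheb} gives
\[
|q_j(z_j)|=\max_K|q_j|\ge t^{n-1}.
\]
Next, $\sum_j q_j(z)/q_j(z_j)=1$ for all $z$, because both sides have degree
less than $n$ and agree at $z_1,\dots,z_n$. Suppose that
$|z-z_j|\ge nt^{1-n}$ for every $j$. Dividing the identity by $f_n(z)$, we get
\[
\frac1{|f_n(z)|}=\bigg|\sum_{j=1}^n\frac1{q_j(z_j)\,(z-z_j)}\bigg|
\le\frac{n}{t^{n-1}\cdot nt^{1-n}}=1,
\]
so $z\notin\Lambda_{f_n}$. Thus $\Lambda_{f_n}$ is covered by the $n$ discs
$B(z_j,nt^{1-n})$, whose areas add up to $\pi n^3t^{2-2n}$.
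\end{proof}

\begin{proof}[Proof of Lemma \ref{cheb}]
Let $M=\max_K|q|$, let $R=1+\max_K|z|$, and let $N=\ell d$ with $\ell\ge2$ an
integer. The polynomials $z^aq(z)^b$, for $0\le a<d$ and $0\le b<\ell$, are
monic of degrees $0,1,\dots,N-1$. They can therefore replace
$1,z,\dots,z^{N-1}$ in the Vandermonde determinant of a Fekete $N$-tuple
without changing its value. Expanding the new determinant gives
\[
\delta_N^{N(N-1)/2}\le N!\prod_{a,b}R^aM^b\le (NR^d)^N M^{N(\ell-1)/2}.
\]
So $\delta_N\le(NR^d)^{2/(N-1)}M^{(\ell-1)/(N-1)}$, and letting
$\ell\to\infty$ yields $t\le M^{1/d}$.
\end{proof}

The next theorem says that no other choice of zeros gives a better exponent.

\begin{thm}[{\cite[Theorem 3.3]{GR}}]\label{sharp}
We have
\[
\lim_{n\to\infty}\frac{\log A_n(K)}{n}
=\lim_{n\to\infty}\frac{\log m(\Lambda_{f_n})}{n}=-2\log t .
\]
\end{thm}

We deduce it from a statement about all polynomials with zeros in $K$.

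\begin{prop}\label{disc}
Let $s>t$. There is an $n_0=n_0(K,s)$ such that for $n\ge n_0$, every
$p\in\Pn$ has a zero $z_j$ with $B(z_j,s^{1-n})\subset\Lambda_p$.
\end{prop}

\begin{proof}
\textbf{Step 1: Averaging.} By \eqref{cap}, we can fix $k\ge2$ with
$\delta_k<s$. Then we can fix $\varepsilon>0$ so small that
\begin{equation}\label{kpoints}
\prod_{i\ne j}\big(|w_i-w_j|+\varepsilon\big)\le s^{k(k-1)}
\qquad\text{for all } w_1,\dots,w_k\in K.
\end{equation}
Indeed, the left side is uniformly continuous in
$(w,\varepsilon)\in K^k\times[0,1]$, and at $\varepsilon=0$ it is at most
$\delta_k^{k(k-1)}<s^{k(k-1)}$.

Let $n\ge k$, and let $p\in\Pn$ have zeros $z_1,\dots,z_n$. Apply
\eqref{kpoints} to $(z_i)_{i\in S}$ for each $k$-element set
$S\subset\{1,\dots,n\}$, and multiply the $\binom nk$ inequalities. Every pair
of distinct indices lies in $\binom{n-2}{k-2}$ of the sets $S$, and
$\binom nk k(k-1)=\binom{n-2}{k-2}n(n-1)$. Therefore
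\begin{equation}\label{npoints}
\prod_{j=1}^n\ \prod_{i:\,i\ne j}\big(|z_i-z_j|+\varepsilon\big)
\le s^{n(n-1)}.
\end{equation}

\textbf{Step 2: The disc.} By \eqref{npoints}, there is an index $j$ whose
inner product is at most $s^{n-1}$. Since $s>1$, we have
$s^{1-n}\le\varepsilon$ for all $n$ beyond a threshold independent of $p$. For
such $n$ and for $|z-z_j|<s^{1-n}$, the triangle inequality gives
\[
|p(z)|\le|z-z_j|\prod_{i:\,i\ne j}\big(|z_i-z_j|+\varepsilon\big)
<s^{1-n}s^{n-1}=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $s>t$. By Proposition \ref{disc} and Theorem \ref{upper}, for all large
$n$,
\[
\pi s^{2-2n}\le A_n(K)\le m(\Lambda_{f_n})\le\pi n^3t^{2-2n}.
\]
So the lower and upper limits of both sequences in the theorem lie in
$[-2\log s,-2\log t]$. Now let $s\downarrow t$.
\end{proof}

\begin{remark}
Theorem \ref{sharp} also holds for the sets $\{|p|<l_n\}$, whenever $l_n>0$
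and $\log l_n=o(n)$. One multiplies the radii $nt^{1-n}$ and $s^{1-n}$ in the
two proofs by $l_n$, and notes that $l_ns^{1-n}\le\varepsilon$ for large $n$.
This covers the growing levels in \cite[Remark 3.2]{GR}.
\end{remark}

\section{Zeros of asymptotic minimizers}\label{seczeros}

Step 2 above also yields the equidistribution result
\cite[Proposition 3.4]{GR}. This section is not needed for the main theorem,
and it is the only place where potential theory enters. We use the following
standard fact: among Borel probability measures $\mu$ on $K$, the integral
$\iint\log|z-w|\,d\mu(z)\,d\mu(w)$ has maximum $\log t$, attained only at the
equilibrium measure $\nu_K$
\cite[Theorems 3.3.2 and 3.7.6, Definition 5.1.1]{Ransford}.

\begin{prop}
Suppose that $p_n\in\Pn$ and $\frac1n\log m(\Lambda_{p_n})\to-2\log t$. Let
$\mu_n$ give mass $1/n$ to each zero of $p_n$, counted with multiplicity. Then
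$\mu_n\to\nu_K$ in the weak$^*$ topology.
\end{prop}

\begin{proof}
If not, then by weak$^*$ compactness some subsequence converges to a
probability measure $\mu\ne\nu_K$ on $K$. By the fact above and monotone
convergence, there are $s\in(1,t)$ and $\varepsilon>0$ with
\[
I:=\iint\log\big(|z-w|+\varepsilon\big)\,d\mu(z)\,d\mu(w)<\log s.
\]
The integrand is continuous on $K\times K$. So, along the subsequence, the
zeros $z_1,\dots,z_n$ of $p_n$ satisfy
\[
\frac1{n^2}\sum_{i\ne j}\log\big(|z_i-z_j|+\varepsilon\big)
=\iint\log\big(|z-w|+\varepsilon\big)\,d\mu_n(z)\,d\mu_n(w)
-\frac{\log\varepsilon}n\longrightarrow I.
\]
Hence \eqref{npoints} holds for all large $n$ in the subsequence. Step 2 used
only \eqref{npoints} and $s>1$, so $m(\Lambda_{p_n})\ge\pi s^{2-2n}$ for
infinitely many $n$. As $s<t$, this contradicts the hypothesis.
\end{proof}

\end{document}
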